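\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\var}{var}
\newcommand{\cP}{\mathcal P}

\begin{document}
\title[Maps preserving maximal deviation]{A short proof of the
Moln\'ar--Barczy theorem on maps preserving maximal deviation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Moln\'ar and
Barczy on linear bijections of the space of bounded observables which
preserve the maximal deviation. It rests on a simple metric test for
projections of rank one or corank one. The nonlinear version of the
theorem is obtained as well.
\end{abstract}
\maketitle

\section{Introduction and Statements of the Results}

The bounded observables of a quantum system form the real vector space
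$B_s(H)$ of bounded self-adjoint operators on a nonzero complex Hilbert
space $H$. The symmetries of the system act on this space by
$A\mapsto UAU^*$, where $U$ is unitary or antiunitary (that is, a linear
or conjugate-linear surjective isometry) and $U^*=U^{-1}$. A typical
preserver problem asks whether the invariance of one physically
meaningful quantity is enough to recognize these transformations.

The quantity considered here is the \emph{maximal deviation}
\[
\|A\|_v=\sup_{\|x\|=1}\var(A,x)^{1/2},\qquad\text{where}\quad
\var(A,x)=\langle A^2x,x\rangle-\langle Ax,x\rangle^2 .
\]
Its linear preservers were found by Moln\'ar and Barczy
\cite[Theorem~2]{MB}. No assumption is made on the dimension of $H$ or
on the continuity of the map.

\begin{theorem}\label{T:linear}
Let $\phi$ be a linear bijection of $B_s(H)$ such that
$\|\phi(A)\|_v=\|A\|_v$ for all $A$. Then
\[
\phi(A)=\varepsilon UAU^*+f(A)I\qquad(A\in B_s(H))
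\]
for some sign $\varepsilon\in\{1,-1\}$, some unitary or antiunitary
operator $U$ on $H$, and some linear functional
$f:B_s(H)\to\mathbb R$.
\end{theorem}

The proof in \cite{MB} begins by passing to the quotient
$B_s(H)/\mathbb RI$, where the classes of nontrivial projections are the
extreme points of a ball. It then studies unitary equivalence of
projections, shows that $\phi$ preserves the finite rank operators modulo
scalars and their commutativity, and adapts the proof of a theorem of
Bre\v sar and \v Semrl \cite{BS} on maps preserving normal operators. The
case $\dim H=2$ is settled separately, by Wigner's theorem.

The result was extended to von Neumann algebras by Moln\'ar \cite{Mo10}
and to JBW-algebras by Hamhalter \cite{Ham}, in both cases without type
$I_2$ summand, and then to all unital JB-algebras by Roelands and Wortel
\cite{RW}. Apart from \cite{MB}, the last paper is the closest to ours.
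Its authors recognize the minimal projections and their complements from
the diameters of maximal faces of a ball in the dual space. They go on to
construct an orthoisomorphism of projection lattices and apply a Jordan
version of Dye's theorem, with a separate argument for type $I_2$. A
recent argument of Hatori \cite{Hat} avoids Dye's theorem, but it assumes
that the map also preserves a Lie triple product.

Our aim is to show that Theorem~\ref{T:linear} needs none of this
machinery. As in \cite{MB} we start from the extreme points, and as in
\cite{RW} we look for the minimal projections and their complements. The
new point is that two numbers suffice to find them: a nontrivial
projection $P$ has rank one or corank one exactly when no nontrivial
projection $Q$ satisfies
\[
\|P+Q\|_v=\|P-Q\|_v=1 .
\]
This takes a few lines to check, and it makes the two-dimensional
argument of \cite{MB} work in every dimension. We include a short proof
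of Wigner's theorem too, so that only basic spectral theory is taken for
granted. The argument is specific to $B_s(H)$, and we do not claim to
reprove the extensions mentioned above.

Together with the Mazur--Ulam theorem, the same proof gives the
nonlinear result \cite[Theorem~4]{MB}.

\begin{theorem}\label{T:nonlinear}
Let $\phi$ be a bijection of $B_s(H)$ such that
$\|\phi(A)-\phi(B)\|_v=\|A-B\|_v$ for all $A,B$. Then
\[
\phi(A)=\varepsilon UAU^*+\phi(0)+f(A)I\qquad(A\in B_s(H)),
\]
where $\varepsilon$ and $U$ are as in Theorem~\ref{T:linear} and $f$ is a
real valued function on $B_s(H)$.
\end{theorem}

\section{Proofs}

Both theorems are trivial if $\dim H=1$, so let $\dim H\geq2$. We write
$xy^*$ for the operator $z\mapsto\langle z,y\rangle x$, and $P_x=xx^*$
if $x$ is a unit vector. Let $\cP$ be the set of projections other than
$0$ and $I$. Its elements of rank one form the set $\cP_1$, and those of
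corank one form the set $I-\cP_1$. For $A\in B_s(H)$ put
\begin{equation}\label{E:d}
d(A)=\max\sigma(A)-\min\sigma(A)
=\sup_{\|x\|=\|y\|=1}\bigl(\langle Ax,x\rangle-\langle Ay,y\rangle\bigr).
\end{equation}
If $x,y$ attain this supremum, then they are eigenvectors of $A$, because
$T\geq0$ and $\langle Tz,z\rangle=0$ imply $Tz=0$. The function $d$ is a
seminorm with kernel $\mathbb RI$, and $d(A)\leq2\|A\|$. We equip
$X=B_s(H)/\mathbb RI$ with the norm induced by $d$ and denote the class
of $A$ by $\overline A$.

The first two lemmas are those of \cite{MB}, with shorter proofs. The use
of orthogonal vectors in the first one goes back to Mirsky's formula for
the spread of a Hermitian matrix \cite{Mir}.

\begin{lemma}\label{L:diam}
We have $\|A\|_v=d(A)/2$ for every $A\in B_s(H)$.
\end{lemma}

\begin{proof}
For a unit vector $u$, the number $\var(A,u)^{1/2}$ is the distance from
$Au$ to $\mathbb Cu$. It is therefore at most $\|A-cI\|=d(A)/2$, where
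$c=(\max\sigma(A)+\min\sigma(A))/2$. The same description shows that
$|\langle Au,w\rangle|\leq\|A\|_v\|u\|\|w\|$ for all orthogonal $u,w$.

Given unit vectors $x,y$, change the phase of $y$ so that
$\langle x,y\rangle$ is real. Then $u=x+y$ and $w=x-y$ are orthogonal and
$2\|u\|\|w\|\leq\|u\|^2+\|w\|^2=4$. Hence
\[
\langle Ax,x\rangle-\langle Ay,y\rangle
=\operatorname{Re}\langle Au,w\rangle\leq2\|A\|_v .\qedhere
\]
\end{proof}

The averaging of $A^2$ and $2A-A^2$ in the next proof is a standard
device. It is used for the same purpose in \cite[Section~5.2]{Hat}.

\begin{lemma}\label{L:ext}
The map $P\mapsto\overline P$ is a bijection from $\cP$ onto the set of
extreme points of the closed unit ball of $X$.
\end{lemma}

\begin{proof}
Each class contains exactly one $A$ with $\min\sigma(A)=0$, so the map is
injective. Take this representative $A$ of an extreme point. Then
$0\leq A\leq I$, and $A$ is the midpoint of $A^2$ and $2A-A^2$, which also
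lie between $0$ and $I$. Thus $A-A^2$ is a scalar, and it is zero since
$0\in\sigma(A)$. As $\overline0$ is not extreme, $A\in\cP$.

Conversely, let $P\in\cP$, so that $d(P)=1$, and suppose that
$d(P\pm B)\leq1$. We must show that $B$ is a scalar. For unit vectors
$x\in\operatorname{rng}P$ and $y\in\ker P$, formula \eqref{E:d} gives
\[
1\pm\bigl(\langle Bx,x\rangle-\langle By,y\rangle\bigr)
\leq d(P\pm B)\leq1 .
\]
So $\langle Bx,x\rangle=\langle By,y\rangle$, and $x,y$ attain the
supremum for $P+B$. They are therefore eigenvectors of $P+B$, hence of
$B$, and their eigenvalues for $B$ agree. Since $x$ and $y$ can be varied
independently, $B$ is a scalar.
\end{proof}

Next we read off the range and the kernel of a projection from $d$. The
idea of adding a rank-one projection comes from the proof of
\cite[Lemma~5]{MB}.

\begin{lemma}\label{L:range}
For $Q\in\cP$ and a unit vector $x$ we have
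\[
d(P_x+Q)=2\iff Qx=x,\qquad\quad d(P_x-Q)=2\iff Qx=0 .
\]
\end{lemma}

\begin{proof}
Note that $0\leq P_x+Q\leq2I$. If $Qx=x$, then $P_x+Q$ sends $x$ to $2x$
and vanishes on $\ker Q\neq\{0\}$, so $d(P_x+Q)=2$. Conversely, if
$d(P_x+Q)=2$, there are unit vectors $x_n$ with
\[
|\langle x_n,x\rangle|^2+\|Qx_n\|^2=\langle(P_x+Q)x_n,x_n\rangle\to2 .
\]
Both terms on the left tend to $1$. After a change of phases we have
$x_n\to x$, whence $\|Qx\|=1$ and $Qx=x$. The second equivalence is the
first one for $I-Q$.
\end{proof}

The two conditions in Lemma~\ref{L:range} exclude each other. This gives
the test announced in the introduction.

\begin{lemma}\label{L:test}
A projection $P\in\cP$ has rank one or corank one if and only if there is
no $Q\in\cP$ with $d(P+Q)=d(P-Q)=2$.
\end{lemma}

\begin{proof}
For $P=P_x$ such a $Q$ would satisfy $x=Qx=0$. There is none for
$P=I-P_x$ either, since passing from $P$ to $I-P$ interchanges $d(P+Q)$
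and $d(P-Q)$.

For any other $P$, choose orthonormal vectors
$e_1,e_2\in\operatorname{rng}P$ and $e_3,e_4\in\ker P$, and put
$Q=P_{e_1}+P_{e_3}$. Then $\sigma(P+Q)=\{0,1,2\}$ and
$\sigma(P-Q)=\{-1,0,1\}$.
\end{proof}

The last lemma is Wigner's theorem, and a reader who knows it may skip
the proof. We combine the linear extension used in \cite{Mo98} with the
study of a real-linear map on a hyperplane, as in \cite{Fr}.

\begin{lemma}\label{L:Wigner}
Let $\psi$ be a bijection of $\cP_1$ with $\tr\psi(P)\psi(Q)=\tr PQ$ for
all $P,Q\in\cP_1$. Then there is a unitary or antiunitary $U$ such that
$\psi(P_x)=P_{Ux}$ for all unit vectors $x$.
\end{lemma}

\begin{proof}
For real $t_j$ and $Q_j\in\cP_1$, the squares of the finite sums
$\sum t_jQ_j$ and $\sum t_j\psi(Q_j)$ have the same trace, so one sum
vanishes exactly when the other does. Hence $\psi$ extends to a trace
preserving linear bijection $L$ of the space $F_s(H)$ of self-adjoint
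finite rank operators. As $\psi$ preserves orthogonality, diagonalization
gives $L(A^2)=L(A)^2$. By polarization, $L$ preserves the product $AB+BA$.

Fix a unit vector $e$. After a unitary conjugation we may assume that
$L(P_e)=P_e$. The solutions $S\in F_s(H)$ of $P_eS+SP_e=S$ are the
operators $S_y=ye^*+ey^*$ with $y\in e^\perp$. Thus $L(S_y)=S_{Vy}$ for a
real-linear bijection $V$ of $e^\perp$. Squaring, we get
\[
L(yy^*)+\|y\|^2P_e=(Vy)(Vy)^*+\|Vy\|^2P_e .
\]
Taking traces gives $\|Vy\|=\|y\|$, and so $L(yy^*)=(Vy)(Vy)^*$.

Let $0\neq y\in e^\perp$. Since $(iy)(iy)^*=yy^*$, we have
$V(iy)=\lambda Vy$ with $|\lambda|=1$. From $\|V(y+iy)\|=\sqrt2\|y\|$ we
get $|1+\lambda|=\sqrt2$, so $\lambda=\pm i$. Thus $e^\perp$ is the union
of the two real subspaces $\{y:V(iy)=\pm iVy\}$, and it must equal one of
them. Accordingly, $V$ extends to a unitary or an antiunitary $U$ with
$Ue=e$. Now $L(A)=UAU^*$ holds for $A=P_e$, $S_y$ and $yy^*$. It then
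holds on $\cP_1$, each element of which has the form
$(te+y)(te+y)^*=t^2P_e+tS_y+yy^*$ with $t\in\mathbb R$ and $y\in e^\perp$.
\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of Theorem~\ref{T:linear}]
By Lemma~\ref{L:diam}, the formula $\Phi(\overline A)=\overline{\phi(A)}$
defines a surjective linear isometry of $X$. We show that every such
isometry has the form
\begin{equation}\label{E:form}
\Phi(\overline A)=\varepsilon\,\overline{UAU^*}\qquad(A\in B_s(H)).
\end{equation}
This suffices, for $\phi(A)-\varepsilon UAU^*$ is then a scalar operator
depending linearly on $A$. We first find $\varepsilon$, then $U$, and
finally verify \eqref{E:form}.

Since $\Phi$ permutes the extreme points of the unit ball,
Lemma~\ref{L:ext} gives a bijection $\psi$ of $\cP$ with
$\Phi(\overline P)=\overline{\psi(P)}$. It satisfies
\begin{equation}\label{E:pm}
d(\psi(P)\pm\psi(Q))=d(P\pm Q)\qquad(P,Q\in\cP).
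\end{equation}
By Lemma~\ref{L:test}, $\psi$ maps $\cP_1\cup(I-\cP_1)$ onto itself. The
sets $\cP_1$ and $I-\cP_1$ are connected in the metric $d(P-Q)$, being
continuous images of the unit sphere of $H$. If $\dim H=2$, they coincide.
Otherwise they are the two components of their union, because $P_x+P_y$
has a nonzero kernel and so
\[
d(P_x-(I-P_y))=\|P_x+P_y\|\geq1 .
\]
In either case the isometry $\psi$ maps $\cP_1$ onto $\cP_1$ or onto
$I-\cP_1$. Replacing $\Phi$ by $-\Phi$ replaces $\psi(P)$ by $I-\psi(P)$.
We may therefore assume that $\psi(\cP_1)=\cP_1$, and prove
\eqref{E:form} with $\varepsilon=1$.

For $P,Q\in\cP_1$, the operator $P-Q$ has rank at most two and trace zero,
and its square has trace $2-2\tr PQ$. Hence
\[
d(P-Q)=2\sqrt{1-\tr PQ}.
\]
By \eqref{E:pm} and Lemma~\ref{L:Wigner}, there is a unitary or
antiunitary $U$ with $\psi(P_x)=P_{Ux}$ for all unit vectors $x$.

Now let $Q\in\cP$ be arbitrary. For every unit vector $x$,
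Lemma~\ref{L:range} and \eqref{E:pm} give
\begin{align*}
Qx=x&\iff d(P_x+Q)=2\\
&\iff d(P_{Ux}+\psi(Q))=2\iff\psi(Q)Ux=Ux .
\end{align*}
Thus $\psi(Q)=UQU^*$. The two sides of \eqref{E:form} are bounded linear
functions of $A$ which agree on all projections. By the spectral theorem
the projections span a dense subspace of $B_s(H)$, and \eqref{E:form}
follows.
\end{proof}

\begin{remark}
In determining $\psi$ we used only \eqref{E:pm}. So every bijection of
$\cP$ which preserves the maximal deviation of sums and of differences is
of the form $P\mapsto UPU^*$ or $P\mapsto I-UPU^*$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{T:nonlinear}]
By Lemma~\ref{L:diam}, $\Phi(\overline A)=\overline{\phi(A)-\phi(0)}$ is a
well-defined surjective isometry of $X$ which fixes $\overline0$. The
Mazur--Ulam theorem \cite{MU} states that a surjective isometry between
real normed spaces which sends zero to zero is linear. Hence $\Phi$ has
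the form \eqref{E:form}, and $\phi(A)-\phi(0)-\varepsilon UAU^*$ is a
scalar operator for every $A$.
\end{proof}

\section{An Open Problem}

Moln\'ar and Barczy \cite{MB} also asked about the analogue of
Theorem~\ref{T:linear} for the algebra $B(H)$ of all bounded operators.

\smallskip
\emph{Problem.} Which linear bijections of $B(H)$ leave the diameter of
the spectrum of every operator unchanged?
\smallskip

We are not aware of a solution, and the present method does not give one.
It depends on convexity, whereas the spectral diameter is not a seminorm
on $B(H)$: for orthonormal $x,y$ it vanishes at $xy^*$ and at $yx^*$, but
equals $2$ at their sum.

\end{document}
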